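# Interacting Frobenius Algebras: the Hopf Law and Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duncan and Dunne showed that two special commutative †-Frobenius algebras which form a bialgebra are Hopf, provided that the unit of each is real for the other. We strengthen this theorem in two ways. First, without that proviso and without commutativity, such a bialgebra is Hopf exactly when its dimension is invertible. Over a field, commutative counterexamples exist precisely in characteristic 2. Second, the axioms of Duncan and Dunne prove not only the Hopf law but *every* equation that holds for all strongly complementary observables on finite dimensional Hilbert spaces. This is true for arbitrary phase groups, with any finitely generated groups of set-like elements. Along the way we identify the phase-free PROP with a category of cospans of finitely generated abelian groups.

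## 1 Introduction

In categorical quantum mechanics an observable is a Frobenius algebra, and two observables are strongly complementary when the monoid of each forms a bialgebra with the comonoid of the other [4,5]. This structure is the core of the ZX-calculus. Close relatives of it describe linear relations and signal flow graphs [2].

Our starting point is the work of Duncan and Dunne [7]. They proved that such a pair is a Hopf algebra, with the antipode formed from a cup of one algebra and a cap of the other, if and only if the units satisfy a further condition called (+). They then added phase groups and set-like elements, obtaining PROPs

$$\mathbf F G+\mathbf F H\twoheadrightarrow \mathbf{IF}(G,H)\twoheadrightarrow\mathbf{IFK}(G\ge G_K,H\ge H_K).$$

Majid [14] extended the implication from (+) to the Hopf law to noncommutative algebras, still assuming conditions of the form (+). Collins and Duncan [6] studied the converse passage, from Hopf algebras to Frobenius algebras.

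Is (+) needed? And besides the Hopf law, which properties of strongly complementary observables do these axioms prove? We answer both questions.

For the first, we show that a Frobenius bialgebra has an antipode of any kind if and only if its dimension is invertible (Theorem 4.1). Condition (+) is then automatic up to a scalar. The criterion can fail, but for commutative algebras over a field it fails only in characteristic 2 (Theorem 4.4).

For the second, the answer is all of them. Two diagrams are equal in $\mathbf{IF}(G,H)$ if and only if they are equal in all finite dimensional Hilbert space models, and the same holds for $\mathbf{IFK}$ when $G_K$ and $H_K$ are finitely generated (Theorem 6.5). The proof yields normal forms and a decision procedure. It also supplies what Duncan and Dunne asked for, a concrete description of their PROP comparable to the description of interacting Hopf algebras by linear relations (Corollary 5.4).

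Completeness theorems of this kind are known for †-compact categories [17] and for hypergraph categories [10], which have one Frobenius algebra per object. For two interacting algebras, the closest results we know either fix a field of coefficients or use rules that depend on the dimension [2,8,11,16]. Section 8 compares them with ours.

## 2 Background

We work in a strict †-symmetric monoidal category with symmetry $\sigma$. Composition is written by juxtaposition, from right to left.

A *special †-Frobenius algebra* on $A$ is a monoid $(\mu,\eta)$ which, with $\delta=\mu^\dagger$ and $\epsilon=\eta^\dagger$, satisfies the Frobenius law and $\mu\delta=1$. The cap $\cap=\epsilon\mu$ and cup $\cup=\delta\eta$ make $A$ self-dual. All our algebras are *symmetric*, meaning $\cap\sigma=\cap$. Commutative algebras are symmetric. The Frobenius law gives

$$\mu=(1\otimes\cap)(\delta\otimes1)=(\cap\otimes1)(1\otimes\delta).\tag{F}$$

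Hence the partial trace of $\delta$ over its first output is $\mu\cup=\eta$, and $\epsilon\eta$ is the categorical dimension $D$ of $A$. Traces do not depend on the choice of dual.

The *transpose* of a point $k:I\to A$ is $k^T=\cap(k\otimes1)$. If $k$ is *set-like*, meaning $\delta k=k\otimes k$, then (F) gives

$$\mu(k\otimes1)=\mu(1\otimes k)=(k^T\otimes1)\delta=(1\otimes k^T)\delta=kk^T.\tag{S}$$

We consider two such algebras on $A$. The *green* one is written $(\mu,\eta,\delta,\epsilon)$ and the *red* one $(\mu_\bullet,\eta_\bullet,\delta_\bullet,\epsilon_\bullet)$. Their transposes are $k^\circ$ and $k^\bullet$. Put $\theta=\epsilon\eta_\bullet$ and $\bar\theta=\theta^\dagger=\epsilon_\bullet\eta$.

**Definition 2.1.** The two algebras form a *Frobenius bialgebra* if

$$\delta\mu_\bullet=\theta\,(\mu_\bullet\otimes\mu_\bullet)(1\otimes\sigma\otimes1)(\delta\otimes\delta),\qquad \theta\,\delta\eta_\bullet=\eta_\bullet\otimes\eta_\bullet,\qquad \theta\,\epsilon\mu_\bullet=\epsilon\otimes\epsilon.\tag{B}$$

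These are the scaled bialgebra laws of [4,7]. Their adjoints are the same laws with the colours exchanged and $\bar\theta$ in place of $\theta$. The additional hypothesis of [7] is

$$\eta^\bullet=\epsilon,\qquad \eta_\bullet^\circ=\epsilon_\bullet.\tag{+}$$

**Lemma 2.2.** *In a Frobenius bialgebra there is a scalar $\lambda$ such that $\iota=\theta\lambda$ is a self-adjoint idempotent with $\iota\cdot1_A=1_A$.*

*Proof.* Applying the first law to $1_A=(\epsilon\otimes1)\delta\mu_\bullet(\eta_\bullet\otimes1)$ gives $1_A=\theta f$ for some $f:A\to A$. Let $\lambda=\epsilon f^2\eta_\bullet$. Then $\theta^2\lambda=\theta$, so $\iota^2=\iota$ and $\iota\cdot1_A=\theta^2\lambda f=1_A$. Both $\iota$ and $\iota^\dagger$ factor through $A$ and act trivially on it, so $\iota=\iota\iota^\dagger=\iota^\dagger$. ∎

Multiplication by $\iota$ fixes every non-empty diagram. We therefore multiply all hom-sets by $\iota$, and **treat $\theta$ as invertible from now on**. Then

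$$m=\theta\mu_\bullet,\qquad u=\theta^{-1}\eta_\bullet$$

make $(m,u,\delta,\epsilon)$ an ordinary bialgebra. We call $A$ *Hopf* if this bialgebra has an antipode.

**Definition 2.3** ([7]). The †-PROP $\mathbf{IF}_0$ is generated by a Frobenius bialgebra in which both algebras are commutative and (+) holds.

For abelian groups $G,H$, the †-PROP $\mathbf{IF}(G,H)$ has further generators $\alpha_g,\beta_h:1\to1$, the *phases*. They form unitary representations of $G$ and $H$, and satisfy $\mu(\alpha_g\otimes1)=\alpha_g\mu$ and $\mu_\bullet(\beta_h\otimes1)=\beta_h\mu_\bullet$. Put

$$a_g=\epsilon\alpha_g,\qquad b_h=\beta_hu.$$

Given subgroups $G_K\le G$ and $H_K\le H$, the quotient $\mathbf{IFK}(G\ge G_K,H\ge H_K)$ imposes

$$a_gm=a_g\otimes a_g\quad(g\in G_K),\qquad\delta b_h=b_h\otimes b_h\quad(h\in H_K).\tag{K}$$

We call these $g$ and $h$ *classical*. The PROP $\mathbf{IF}(G,H)$ is the case $G_K=H_K=0$. The phase laws and their adjoints give

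$$\begin{aligned}\alpha_g&=(a_g\otimes1)\delta,&(a_g\otimes a_{g'})\delta&=a_{g+g'},&a_0&=\epsilon,\\ \beta_h&=m(b_h\otimes1),&m(b_h\otimes b_{h'})&=b_{h+h'},&b_0&=u.\end{aligned}\tag{P}$$

We use one known presentation theorem.

**Theorem 2.4** ([2]; [18, Cor. 9]). *The PROP of commutative and cocommutative Hopf algebras is the PROP of integer matrices, with direct sum as tensor.*

We write $[P]$ for the morphism given by the matrix $P$. Thus $m=[(1\ 1)]$, $\delta=[(1\ 1)^T]$, and the antipode is $[-1]$.

## 3 The Standard Model

Let $X$ be a finite abelian group with character group $\hat X$. On the Hilbert space with orthonormal basis $\{|x\rangle\}_{x\in X}$, set

$$\delta|x\rangle=|x\rangle|x\rangle,\qquad \mu_\bullet|x\rangle|y\rangle=|X|^{-1/2}|x+y\rangle,\qquad\eta_\bullet=|X|^{1/2}|0\rangle.$$

This is a model of $\mathbf{IF}_0$ with $\theta=|X|^{1/2}$ and $[P]|x\rangle=|Px\rangle$. Write $K_X$ for the value of a morphism $K$ in it. The model on $X\times X'$ is the tensor product of the models on $X$ and $X'$.

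We identify $\xi\in\hat X$ with the covector $\sum_x\xi(x)\langle x|$. The dual basis consists of the orthogonal vectors

$$e_\xi=|X|^{-1}\sum_x\overline{\xi(x)}\,|x\rangle,$$

which are the primitive idempotents of $m$. The map $\delta\mu$ projects onto the span of the $|x\rangle|x\rangle$, and $\delta_\bullet\mu_\bullet$ projects onto the span of the $e_\xi\otimes e_\xi$.

To interpret phases, choose unitary characters $\varphi_x$ of $G$ for $x\in X$, and $\psi_\xi$ of $H$ for $\xi\in\hat X$. Set

$$a_g=\sum_x\varphi_x(g)\langle x|,\qquad b_h=\sum_\xi\psi_\xi(h)e_\xi.$$

Equations (K) hold exactly when there are homomorphisms $\chi:G_K\to\hat X$ and $y:H_K\to X$ with

$$\varphi_x(g)=\chi(g)(x)\quad(g\in G_K),\qquad\psi_\xi(h)=\xi(y(h))\quad(h\in H_K).\tag{1}$$

In that case $a_g=\chi(g)$ and $b_h=|y(h)\rangle$ for classical $g$ and $h$. These are the *standard models* of $\mathbf{IFK}$. Every pair $(\chi,y)$ occurs, because a character of a subgroup extends to the whole abelian group.

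Up to normalisation, all strongly complementary observables in finite dimension arise from groups in this way [5]. We shall not need that fact.

## 4 Frobenius Bialgebras and the Hopf Law

In this section (+) is not assumed, and the algebras need not be commutative.

**Theorem 4.1.** *Let $A$ be a Frobenius bialgebra of dimension $D$. The scalar $D/\theta\bar\theta$ is idempotent, and the following are equivalent:*

1. *$A$ is Hopf;*
2. *$D$ is invertible;*
3. *$D=\theta\bar\theta$;*
4. *$\theta\,\eta^\bullet=\bar\theta\,\epsilon$;*
5. *$\bar\theta\,\eta_\bullet^\circ=\theta\,\epsilon_\bullet$.*

*In this case the antipode is $s=\theta\bar\theta^{-1}(\cap_\bullet\otimes1)(1\otimes\cup)$.*

*Proof.* Put $\nu=\theta\bar\theta^{-1}\eta^\bullet$ and $\zeta=u^\circ$. The point $u$ is green set-like and $\bar\theta^{-1}\eta$ is red set-like. So (S) gives

$$m(\eta\otimes1)=m(1\otimes\eta)=\eta\nu,\qquad(\zeta\otimes1)\delta=(1\otimes\zeta)\delta=u\zeta.\tag{2}$$

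Also $\zeta\eta=\epsilon u=1$. Since the red algebra is special,

$$\nu\eta=\theta\bar\theta^{-1}\cap_\bullet(\eta\otimes\eta)=\theta\cap_\bullet\delta_\bullet\eta=\theta\,\epsilon_\bullet\eta=\theta\bar\theta.$$

Applying $\epsilon$ to the first identity of (2) gives $D\epsilon=D\nu$. Evaluating this at $\eta$ gives $D^2=D\theta\bar\theta$. This proves idempotence, and the equivalence of conditions 2 and 3.

Condition 4 says that $\nu=\epsilon$. It follows from condition 2 by cancelling $D$, and it implies condition 3 on evaluation at $\eta$. Exchanging colours shows that condition 5 is also equivalent to these.

Assume conditions 2–5. We use Sweedler notation for $\delta$ and juxtaposition for $m$, as abbreviations for composites of morphisms. Following the classical construction from integrals [12], define

$$s(x)=\zeta(\eta_1x)\,\eta_2,\qquad s'(x)=\eta_1\,\zeta(x\eta_2).$$

The bialgebra law and (2), with $\nu=\epsilon$, give

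$$s(x_1)x_2=(\zeta\otimes1)\delta(\eta x)=\epsilon(x)u,\qquad x_1s'(x_2)=(1\otimes\zeta)\delta(x\eta)=\epsilon(x)u.$$

So the identity has a left and a right convolution inverse, and $s=s'$ is an antipode. By condition 5, $\zeta=\bar\theta^{-1}\epsilon_\bullet$. Hence $\zeta m=\theta\bar\theta^{-1}\cap_\bullet$, which gives the stated formula.

Conversely, let $S$ be any antipode. We adapt the usual computation of the regular character of a Hopf algebra. The map

$$W=(1\otimes m)(\delta\otimes1)$$

has inverse $x\otimes y\mapsto x_1\otimes S(x_2)y$. Let $\rho(x\otimes y)=x_1\otimes y_1\otimes x_2y_2$. Then

$$(W\otimes1)\rho=(1\otimes\delta)W,$$

since both sides send $x\otimes y$ to $x_1\otimes x_2y_1\otimes x_3y_2$. Thus $\rho$ and $1\otimes\delta$ have the same partial trace over $A\otimes A$. The partial trace of $\delta$ is $\eta$, so this says $m(\eta\otimes\eta)=D\eta$. The left side is $\theta\bar\theta\,\eta$ by (2). Applying $\zeta$ gives condition 3. ∎

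**Corollary 4.2.** *Condition (+) is equivalent to the single scalar equation $D=\theta^2$, and it implies $\bar\theta=\theta$. If the scalars form a field, a non-zero Frobenius bialgebra is Hopf if and only if $D\neq0$.*

*Proof.* If (+) holds, then $\bar\theta=\eta_\bullet^\circ\eta=\epsilon\eta_\bullet=\theta$. So condition 4 holds and $D=\theta^2$. Conversely, $D=\theta^2$ is invertible, so condition 3 gives $\bar\theta=\theta$, and conditions 4 and 5 become (+). The last claim is condition 2. ∎

The condition on the dimension does not follow from (B). For a field $\Bbbk$ with a possibly trivial involution, let $\mathbf{Herm}_\Bbbk$ be the †-category of finite dimensional spaces with non-degenerate Hermitian forms.

**Example 4.3.** Let $\Bbbk$ have characteristic 2. Let $A$ be the monoid algebra of $\{u,z\}$, with unit $u$ and $z^2=z$. Take $\mu_\bullet$ to be its multiplication, and let $\delta$ copy $u$ and $z$. Then (B) holds with $\theta=1$. Give $A$ the form

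$$\langle u,u\rangle=\langle z,z\rangle=0,\qquad\langle u,z\rangle=1.$$

In any basis with this Gram matrix, copying is adjoint to coordinatewise multiplication, and the two form a special commutative Frobenius algebra. This applies to the green structure in the basis $u,z$. It also applies to the red structure in the basis $u+z,z$, which consists of orthogonal idempotents and has the same Gram matrix.

So $A$ is a commutative Frobenius bialgebra. It is not Hopf, because $z$ is not invertible.

**Theorem 4.4.** *Every commutative Frobenius bialgebra in $\mathbf{Herm}_\Bbbk$ is Hopf if and only if $\operatorname{char}\Bbbk\ne2$.*

One direction is Example 4.3. The other is proved in Appendix A, and is not used elsewhere.

## 5 Interacting Frobenius Algebras without Phases

We now work in $\mathbf{IF}_0$. Here $\zeta=\theta^{-1}\epsilon_\bullet$, which is $\langle0|$ in a standard model. Section 4 gives

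$$\zeta\eta=\zeta u=1,\qquad\epsilon\eta=\theta^2,\qquad W(1\otimes\eta)=1\otimes\eta,\qquad(\zeta\otimes1)W=\zeta\otimes1,\tag{3}$$

where $W$ is the morphism of the elementary matrix $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. The last two identities come from (2). Since green cups and caps turn inputs into outputs, it suffices to study *states*, that is, morphisms $0\to n$.

For integer matrices $R$ and $P$, of sizes $r\times v$ and $n\times v$, define the state

$$|R,P\rangle=(\zeta^{\otimes r}\otimes1^{\otimes n})\begin{bmatrix}R\\P\end{bmatrix}\eta^{\otimes v}.$$

**Lemma 5.1.** *Every state of $\mathbf{IF}_0$ equals $\theta^k|R,P\rangle$ for some $k\in\mathbb Z$ and some $R,P$.*

*Proof.* The formula for $s$, together with $s^2=1$, gives $\cap=\zeta m(s\otimes1)$ and $\cup_\bullet=(1\otimes s)\delta\eta$. Moreover

$$\mu=(1\otimes\cap)(\delta\otimes1),\qquad\delta_\bullet=(1\otimes\mu_\bullet)(\cup_\bullet\otimes1).$$

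So every generator is built from matrices, $\eta$, $\zeta$ and $\theta^{\pm1}$. In a diagram built from these, slide each $\eta$ to the start and each $\zeta$ to the end. What lies between them is a matrix, by Theorem 2.4. ∎

A *marked group* $\mathbf M=(M;w_1,\dots,w_n)$ is a finitely generated abelian group with a list of elements. Homomorphisms of marked groups preserve the list. The pair $(R,P)$ *presents* the quotient of $\mathbb Z^v$ by the rows of $R$, marked by the rows of $P$.

**Lemma 5.2.** *The state $|R,P\rangle$ depends only on the isomorphism class of the marked group it presents.*

*Proof.* By (3), none of the following operations changes the state:

- (a) permuting columns, or adding a multiple of one column to another, in $R$ and $P$ simultaneously;
- (b) permuting the rows of $R$, or adding a multiple of a row of $R$ to another row of $R$ or $P$;
- (c) appending a zero row to $R$, which contributes $\zeta u=1$;
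- (d) replacing $(R,P)$ by $(R\oplus(1),(P\ 0))$, which contributes $\zeta\eta=1$.

By (b) and (c), we may add or remove redundant relations and change the representatives of the marks. So the state depends only on $\mathbf M$ and the chosen list of generators. By (d) followed by (a), we may append any element of $M$ to that list. Two generating lists therefore give the same state as their concatenation. ∎

Write $|\mathbf M\rangle$ for this state. In the standard model on $X$, for $z\in X^n$,

$$\langle z|\mathbf M\rangle=\hom(\mathbf M,(X;z)),\tag{4}$$

the number of marked homomorphisms. Let $\overline M$ be the quotient of $M$ by its marks, and call $\mathbf M$ *tight* if $\overline M$ is finite.

**Theorem 5.3.** *Every state of $\mathbf{IF}_0$ equals $\theta^k|\mathbf M\rangle$ with $\mathbf M$ tight. Its values in the standard models determine $k$ and the isomorphism class of $\mathbf M$. Hence two parallel morphisms of $\mathbf{IF}_0$ are equal if they agree in every standard model.*

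*Proof.* The projection of $M$ onto $\overline M$ modulo torsion splits. So $\mathbf M$ is the sum of a tight marked group and unmarked copies of $\mathbb Z$. Each copy contributes a zero column, hence a factor $\epsilon\eta=\theta^2$. This proves existence.

Suppose that $\theta^k|\mathbf M\rangle$ and $\theta^{k'}|\mathbf M'\rangle$ agree in all standard models, with $\mathbf M,\mathbf M'$ tight. Take $z=0$ and $X=\mathbb Z/\ell$, for a prime $\ell$ dividing neither $|\overline M|$ nor $|\overline{M'}|$. Both counts (4) equal 1, so $k=k'$.

It follows that $\hom(\mathbf M,\mathbf X)=\hom(\mathbf M',\mathbf X)$ for every finite marked group $\mathbf X$. We now use Lovász's counting argument [13]. Sorting homomorphisms by their image and inducting on $|X|$ shows that the numbers of marked surjections also agree. In particular, for each $N\geq1$ there is a marked surjection $M\to M'/NM'$.

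When $|\overline{M'}|$ divides $N$, this induces a surjection $M\to\overline{M'}$. There are only finitely many of those, so one of them, say $\bar f$, arises for infinitely many $N$ of the form $j!$. Let $(R,P)$ present $\mathbf M$, and consider

$$\Phi:(M')^v\to V=(M')^r\oplus(M')^n\oplus(\overline{M'})^v,\qquad y\mapsto(Ry,Py,\bar y).$$

Let $\tau\in V$ consist of $0$, the marks of $\mathbf M'$, and the images under $\bar f$ of the generators of $M$. Lifting the surjections just found gives $\tau\in\operatorname{im}\Phi+NV$ for infinitely many factorials $N$. The group $V/\operatorname{im}\Phi$ is finitely generated, so its only element divisible by all such $N$ is zero. Hence $\tau\in\operatorname{im}\Phi$.

A preimage of $\tau$ defines a marked homomorphism $f:M\to M'$ lifting $\bar f$. Its image contains the marks and surjects onto $\overline{M'}$, so $f$ is surjective. By symmetry there is a surjection $M'\to M$. A surjective endomorphism of a finitely generated abelian group is injective, so $f$ is an isomorphism. ∎

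**Corollary 5.4.** *The morphisms $n\to n'$ of $\mathbf{IF}_0$ are the pairs*

$$(k,\ \mathbb Z^n\to M\leftarrow\mathbb Z^{n'}),$$

*with $k\in\mathbb Z$ and $M$ a finitely generated abelian group, modulo isomorphism of cospans and $(k,M\oplus\mathbb Z)\sim(k+2,M)$. Composition is pushout and tensor is direct sum, with the integers added. Equality of morphisms is decidable.*

*Proof.* Theorem 5.3 gives the hom-sets. The formulas for composition and tensor hold in each standard model, by (4) and the universal property of pushouts. They therefore hold in $\mathbf{IF}_0$.

The count (4) is either $0$ or $|\mathrm{Hom}(\overline M,X)|$. So, by Theorem 5.3, tight groups $\mathbf M,\mathbf M'$ are isomorphic exactly when $\overline M\cong\overline{M'}$ and there are marked homomorphisms in both directions. These conditions are decided by Smith normal form. ∎

## 6 Phases and Set-like Elements

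Fix $\mathbf{IFK}(G\ge G_K,H\ge H_K)$, where $G_K$ has generators $c_1,\dots,c_t$ and $H_K$ has generators $d_1,\dots,d_{t'}$. Put

$$\mathbf a=a_{c_1}\otimes\cdots\otimes a_{c_t},\qquad\mathbf b=b_{d_1}\otimes\cdots\otimes b_{d_{t'}}.$$

Fix also a representative of each non-zero coset of $G_K$ in $G$, and of $H_K$ in $H$. A reader interested only in $\mathbf{IF}(G,H)$ may take $t=t'=0$.

**Lemma 6.1.** *For classical $g_i,h_j$ and an integer matrix $Q$,*

$$\Big(\bigotimes_ia_{g_i}\Big)[Q]=\bigotimes_ja_{\sum_iQ_{ij}g_i},\qquad [Q]\Big(\bigotimes_jb_{h_j}\Big)=\bigotimes_ib_{\sum_jQ_{ij}h_j}.$$

*Proof.* It suffices to check the generators of the PROP of matrices. For the first identity, the cases $m,\delta,\epsilon$ are (K) and (P).

The scalar $a_gu$ is idempotent by (K) and has inverse $a_{-g}u$ by (P), so it equals 1. Finally,

$$(a_g\otimes a_gs)\delta=a_gm(1\otimes s)\delta=\epsilon.$$

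Uniqueness of convolution inverses gives $a_gs=a_{-g}$. The second identity is dual. ∎

We shall write each state as a phase-free morphism with phases attached to its wires. For fixed $p,q,n$, a *sample* is a tuple $\omega=(X;x,\xi,\chi,y,z)$, where $X$ is a finite abelian group and

$$x\in X^p,\quad\xi\in\hat X^q,\quad\chi\in\hat X^t,\quad y\in X^{t'},\quad z\in X^n.$$

For $K:q+t'\to p+t+n$ in $\mathbf{IF}_0$, define

$$K(\omega)=\big(\langle x|\otimes\chi\otimes\langle z|\big)\,K_X\,\big(e_\xi\otimes|y\rangle\big),$$

where a tuple stands for the corresponding tensor product. These numbers are the matrix entries of $K_X$ in certain bases. By Theorem 5.3, **the function $\omega\mapsto K(\omega)$ determines $K$.**

Isomorphism classes of samples form a commutative monoid $\Omega$ under direct product. We have $K(\omega\times\omega')=K(\omega)K(\omega')$, and $K$ takes the value 1 on the trivial sample. So $K$ defines a monoid homomorphism $\Omega\to(\mathbb C,\cdot)$.

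A sample is *admissible* if $c_i\mapsto\chi_i$ and $d_j\mapsto y_j$ extend to homomorphisms $G_K\to\hat X$ and $H_K\to X$. It is *generic* if the $x_i$ are pairwise distinct and the $\xi_j$ are pairwise distinct. The product of a generic sample with any sample is generic.

**Definition 6.2.** A *form* is an expression

$$F=(a_{g_1}\otimes\cdots\otimes a_{g_p}\otimes\mathbf a\otimes1^{\otimes n})\;K\;(b_{h_1}\otimes\cdots\otimes b_{h_q}\otimes\mathbf b).$$

Here the *labels* $g_i,h_j$ are among the chosen representatives, and the *kernel* $K$ lies in $\mathbf{IF}_0$ and vanishes on inadmissible samples. The form is *reduced* if $K(\omega)\ne0$ for some generic $\omega$.

**Lemma 6.3.** *Every state of $\mathbf{IFK}$ equals a reduced form.*

*Proof.* Use (P) to replace each phase by an $a_g$ or a $b_h$, and slide these to the end and the start of the diagram respectively. Using (P) again, split each non-classical label into its representative and a classical part. By Lemma 6.1, the classical $a$'s together equal $\mathbf a[Q]$ and the classical $b$'s together equal $[Q']\mathbf b$, for suitable matrices. Absorb these matrices into $K$.

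Let $R$ and $R'$ be relation matrices for the generators of $G_K$ and $H_K$, with $r$ and $r'$ rows. Put

$$E=\theta^{-2r}\,[(I\ \ R^T)]\,(1^{\otimes t}\otimes\eta^{\otimes r}),\qquad E'=(\zeta^{\otimes r'}\otimes1^{\otimes t'})\begin{bmatrix}R'\\I\end{bmatrix}.$$

Lemma 6.1 and (3) give $\mathbf aE=\mathbf a$ and $E'\mathbf b=\mathbf b$. In a standard model, $\chi E$ equals $\chi$ if $\chi$ satisfies the relations $R$, and is zero otherwise. Likewise $E'|y\rangle$ is $|y\rangle$ or zero according as $y$ satisfies $R'$. Absorbing $E$ and $E'$ into $K$ therefore produces a form.

Suppose that, for some $i\neq i'$, the kernel vanishes on every sample with $x_i\ne x_{i'}$. Then composing $K$ with $\delta\mu$ on these two outputs does not change it in any standard model. By Theorem 5.3, it does not change $K$ in $\mathbf{IF}_0$. We may therefore use $(a_{g_i}\otimes a_{g_{i'}})\delta=a_{g_i+g_{i'}}$ to fuse the two labels.

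Similarly, if $K$ vanishes whenever $\xi_j\ne\xi_{j'}$, we insert $\delta_\bullet\mu_\bullet$ on these inputs and use $\mu_\bullet(b_h\otimes b_{h'})=\theta^{-1}b_{h+h'}$. In either case, repeating the first two paragraphs gives a form with smaller $p+q$.

When no further fusion is possible, each pair $i\ne i'$ and each pair $j\ne j'$ is separated by some sample on which $K$ is non-zero. The product of these samples is generic, and $K$ is non-zero on it. ∎

To compare reduced forms we need a variant of Dedekind's lemma.

**Lemma 6.4.** *Let $K_1,\dots,K_N:\Omega\to(\mathbb C,\cdot)$ be distinct monoid homomorphisms, each non-zero on some generic sample. Their restrictions to the generic samples are linearly independent.*

*Proof.* Distinct monoid homomorphisms are independent on all of $\Omega$. Indeed, a shortest non-trivial relation has at least two terms, say $K_1$ and $K_2$. Translate it by some $\omega$ with $K_1(\omega)\ne K_2(\omega)$ and subtract $K_1(\omega)$ times the original. The result is a shorter non-trivial relation.

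Now suppose that $\sum_i\lambda_iK_i$ vanishes on generic samples. For generic $\omega$, the function $\sum_i\lambda_iK_i(\omega)K_i$ then vanishes on all of $\Omega$. So $\lambda_iK_i(\omega)=0$ for every $i$ and every generic $\omega$, and hence every $\lambda_i$ is zero. ∎

**Theorem 6.5** (Completeness). *Let $G,H$ be abelian groups with finitely generated subgroups $G_K,H_K$. Two parallel morphisms of $\mathbf{IFK}(G\ge G_K,H\ge H_K)$ are equal if and only if they agree in every standard model. In particular, this holds for $\mathbf{IF}(G,H)$ for all abelian groups $G$ and $H$.*

*Moreover, the reduced form of a state is unique up to simultaneously reordering its labels and the corresponding wires of its kernel.*

*Proof.* By Lemma 6.3, it suffices to show that two reduced forms $F,F'$ which agree in all standard models differ by such a reordering. As in [10,17], we recover a diagram from a coefficient in the expansion of its value.

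*Step 1: expansion.* Fix $X$, $z$, and admissible $\chi,y$. Choose characters $\varphi^0_v,\psi^0_\upsilon$ satisfying (1), for $v\in X$ and $\upsilon\in\hat X$. We obtain further standard models by multiplying them by arbitrary characters $\varphi_v$ of $G/G_K$ and $\psi_\upsilon$ of $H/H_K$. In these models

$$\langle z|F=\sum_{x\in X^p,\ \xi\in\hat X^q}\gamma(x,\xi)\,K(\omega)\prod_i\varphi_{x_i}(g_i)\prod_j\psi_{\xi_j}(h_j),\tag{5}$$

where $\omega=(X;x,\xi,\chi,y,z)$ and $\gamma(x,\xi)=\prod_i\varphi^0_{x_i}(g_i)\prod_j\psi^0_{\xi_j}(h_j)\ne0$.

Define the *weight* of $(x,\xi)$ to be the pair of functions

$$v\mapsto\sum_{i:\,x_i=v}g_i\in G/G_K,\qquad\upsilon\mapsto\sum_{j:\,\xi_j=\upsilon}h_j\in H/H_K.$$

The product in (5) depends only on the weight. It is a character of the group of all choices $(\varphi,\psi)$. Distinct weights give distinct characters, because the characters of an abelian group separate its points. By linear independence, each weight has the same total coefficient for $F$ as for $F'$.

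*Step 2: generic weights.* Let $\Pi\le S_p\times S_q$ be the group of permutations preserving the labels of $F$. Suppose that $\omega$ is generic. Since the labels are non-zero in the quotient groups, the two components of its weight have supports of sizes exactly $p$ and $q$.

Any other $(x',\xi')$ of this weight must therefore be a rearrangement of $(x,\xi)$ preserving the cosets of the labels. It then preserves the labels themselves, since they are chosen representatives. So the coefficient of this weight in (5) is

$$\gamma(x,\xi)\sum_{\pi\in\Pi}K(\pi\omega).\tag{6}$$

*Step 3: the labels agree.* Each function $\omega\mapsto K(\pi\omega)$ is a monoid homomorphism which is non-zero on some generic sample. After equal functions are collected, their sum has positive integer coefficients. By Lemma 6.4, the sum is non-zero at some generic $\omega$. This $\omega$ is admissible, by the definition of a form.

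Its weight thus has a non-zero coefficient for $F$, and so also for $F'$. Counting supports gives $p'\ge p$ and $q'\ge q$, and by symmetry both are equalities. A tuple for $F'$ with this weight now matches the labels of $F'$ bijectively with those of $F$. Reorder $F'$ so that the two lists of labels coincide.

*Step 4: the kernels agree.* Comparing (6) for the two forms gives

$$\sum_{\pi\in\Pi}K(\pi\omega)=\sum_{\pi\in\Pi}K'(\pi\omega)$$

for all admissible generic $\omega$. On inadmissible samples both sides vanish. By Lemma 6.4, there is a $\pi\in\Pi$ with $K(\omega)=K'(\pi\omega)$ for *all* samples $\omega$.

By Theorem 5.3, $K$ is obtained from $K'$ in $\mathbf{IF}_0$ by the corresponding permutation of wires. That permutation preserves labels, so $F=F'$ in $\mathbf{IFK}$. ∎

**Remark 6.6.** If one declines to invert $\theta$, the theorem still applies to non-empty diagrams, by Lemma 2.2. The zero Hilbert space is then also a model, and it separates the empty diagram from all others. So Hilbert spaces are complete for the unmodified PROPs as well.

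**Corollary 6.7.** *Equality in $\mathbf{IF}(G,H)$ is decidable if $G$ and $H$ have decidable word problems. For all $G$ and $H$, the free product $G*H$ embeds in the group of unitaries $1\to1$.*

*Proof.* Each test for fusion in Lemma 6.3 is an equation of $\mathbf{IF}_0$. Comparing two reduced forms requires finitely many more such equations. All of these are decidable by Corollary 5.4.

Now take a non-empty alternating word in non-trivial phases, and bend it into a state. For suitable $z$, the value of its kernel at any $(x,\xi)$ is a product of numbers $|X|^{-1}\xi_j(v-v')$ with $v,v'\in X$. These are non-zero, so the form is reduced, with $p+q>0$. The identity has a reduced form with $p=q=0$, so the two differ. ∎

## 7 Restricting the Models

The qudit ZX-calculus uses only cyclic groups $X$. Once there are phases, these are not enough.

**Proposition 7.1.** *The standard models on cyclic groups are complete for $\mathbf{IF}(G,H)$ if and only if $G=H=0$.*

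*Proof.* If $G=H=0$, every standard model is a tensor product of cyclic ones, so Theorem 5.3 applies.

Otherwise we may assume that there is a non-zero $g\in G$, since exchanging colours replaces $X$ by $\hat X$. There are two inequivalent doubly-even self-dual binary codes of length 16. They have minimum weight 4 and the same weight enumerator [15].

For either code $C$, let $\mathbf M_C$ be $\mathbb F_2^{16}/C$ marked by the standard basis, and put

$$F_C=a_g^{\otimes16}|\mathbf M_C\rangle.$$

If $X$ is cyclic of odd order, this scalar is $\varphi_0(g)^{16}$. If $X$ is cyclic with an element $v$ of order 2, it is the weight enumerator of $C^\perp=C$ evaluated at $\varphi_0(g)$ and $\varphi_v(g)$. So the two scalars agree in all cyclic models.

The marks of $\mathbf M_C$ are distinct, so taking $X=M_C$ shows that both forms are reduced. If they were equal, their kernels would differ by a permutation, by Theorem 6.5. Evaluating at $X=\mathbb Z/2$ would then make the codes equivalent. ∎

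The hypothesis on classical subgroups in Theorem 6.5 cannot simply be dropped.

**Example 7.2.** Take $G=0$ and $H=H_K=\mathbb Q$. Every homomorphism from $\mathbb Q$ to a finite group is zero, so $b_1=b_0$ in every standard model. But the group $\mathbb Q$ is itself a model in the category of sets and relations, with copying for $\delta$, addition for $\mu_\bullet$, and translations for the $\beta_h$. There $b_1\ne b_0$.

## 8 Conclusions and Future Work

A Frobenius bialgebra is Hopf exactly when its dimension is invertible. In the commutative case, the one scalar equation $D=\theta^2$ completes the Frobenius, bialgebra and phase laws to a full axiomatisation of the equations shared by all strongly complementary observables.

**Comparison to interacting Hopf algebras.** Applying $\mathrm{Hom}(-,\Bbbk)$ to a cospan in Corollary 5.4 and taking the image gives a linear relation. For $\Bbbk=\mathbb Q$ or $\mathbb F_p$, this exhibits the PROP of linear relations, axiomatised by Bonchi, Sobociński and Zanasi [2], as a quotient of $\mathbf{IF}_0$. The quotient forgets the scalars and the integral torsion.

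The matrix normal forms of Section 5 follow the pattern of [2] and of Kissinger's treatment of phase-free qubit diagrams [11]. Entova-Aizenbud and Heidersdorf [8] prove a related universal property over a fixed finite field. Jeandel [9] uses cospans of abelian groups as a model of traced bialgebras. Bobtcheva [1] relates cocommutative Hopf algebras with integrals to group presentations and 2-complexes.

**Comparison to the ZX-calculus.** The finite dimensional ZX-calculus is complete [16], but it concerns specified dimensions and numerical parameters, and it has further rules. Van de Wetering, Yeung, Laakkonen and Kissinger [3] prove completeness for qubit Clifford diagrams with non-repeated parameters. Theorem 6.5 concerns the equations valid for all finite abelian groups at once, and allows phases to be repeated and to satisfy arbitrary group relations. Corollary 6.7 shows that no analogue of the Euler decomposition holds in this generality.

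**Further work.** We have not determined which infinitely generated classical subgroups satisfy Theorem 6.5. Our results do not cover the "enough points" quotient of [7], or an abstract Hadamard gate. We also do not know whether Theorem 4.4 holds without commutativity.

## Appendix A. Vector Space Models

*Proof of Theorem 4.4.* Let $A$ be a commutative Frobenius bialgebra in $\mathbf{Herm}_\Bbbk$ which is not Hopf. Then $A\neq0$, and $D=0$ in $\Bbbk$ by Corollary 4.2. We show that the characteristic is 2.

Extend scalars to an algebraic closure, retaining (B) and its adjoints as equations. Both algebras are commutative and separable, so each is a product of copies of $\Bbbk$. The primitive idempotents of each are exactly its non-zero set-like elements.

Thus $A=\Bbbk S$, where $S$ is the commutative monoid, under $m$, of non-zero green set-like elements. Regard elements of $A$ as functions on $S$. Then $\mu$ is pointwise multiplication and $\eta$ is the constant function 1.

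Let $e$ range over the primitive idempotents of $m$, and put $c=\theta\bar\theta\ne0$. The non-zero red set-like elements are the $\theta e$. By the adjoint bialgebra laws, they form a monoid under $\bar\theta\mu$ with unit $\bar\theta^{-1}\eta$. Equivalently:

$$\text{the functions } ce \text{ are closed under pointwise product, and include }\eta.\tag{7}$$

For an idempotent $f\in S$, let $S_f$ be the group of units of the monoid $fS$. The ideal $\Bbbk[fS]$ is spanned by the primitive idempotents it contains. Restriction of functions is a surjective algebra map $\Bbbk[fS]\to\Bbbk S_f$, so it sends each of them to zero or to a primitive idempotent. In the second case, multiplication by the image has trace $1=|S_f|\,e(f)$. Therefore

$$e(f)\in\{0,\ |S_f|^{-1}\}\ \text{ for all } e \text{ supported on } fS,\ \text{ and the second value occurs.}\tag{8}$$

Taking $f=u$ and $ce=\eta$ gives $c=|S_u|$. Since $|S|=D=0$ in $\Bbbk$, the monoid $S$ is not a group.

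Each $x\in S$ satisfies $x^{j+n}=x^j$ for some $j,n\ge1$. Then $x^{n+1}-x$ is nilpotent, hence zero. So $x^n$ is idempotent and $x\in S_{x^n}$. In particular, $S$ has an idempotent other than $u$. Choose a maximal such idempotent $f$, in the order where $f\le f'$ means $ff'=f$.

If $fx\in S_f$, then $fx^n=f$, so $x^n\in\{f,u\}$ by maximality. It follows that

$$fx\in S_f\iff x\in S_u\cup S_f.$$

By (7), $\eta$ is a multiple of a primitive idempotent, so $m(f\otimes\eta)$ is a multiple of $\eta$. It vanishes at $u$, because $u\notin fS$, and is therefore zero. Summing its coefficients over $S_f$ gives $|S_u|+|S_f|=0$. That is, $c=-|S_f|$.

By (8), every function $ce$ supported on $fS$ takes the value $0$ or $-1$ at $f$, and some such function takes the value $-1$. By (7), its pointwise square is another such function, and the square takes the value $1$ at $f$. Hence $1=-1$. ∎
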